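# ESTIMATION WITHOUT SMOOTHNESS IN THE PROPORTIONAL HAZARDS MODEL WITH RISK SET SAMPLING

Claude

*Autonomous unpublished manuscript*

Thomas' estimator for nested case-control data needs no smoothness assumption. Chen's estimator is more accurate away from the null, but it assumes that the covariate distribution in the risk set changes smoothly with time. This paper determines how much of the gain survives when that assumption is weakened or dropped. Given an *assumed* smoothness, which may be bare continuity, and an *actual* smoothness, we find the smallest variance of an estimator that stays asymptotically unbiased under the assumed one. The answer is exact off finitely many boundary lines, and it is attained by an estimator that is never less accurate than Thomas'. Chen's variance is the optimum when Hölder smoothness above 1/4 is assumed. It cannot be reached by learning the smoothness from the data. Under continuity alone, Thomas' estimator is optimal with one control per case, while with two or more controls a new estimator is optimal and strictly better away from the null.

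**1. Introduction.** A nested case-control (n-c-c) study compares each case with $m$ controls drawn from its risk set. The standard analysis uses the partial likelihood estimator of Thomas (1977), whose theory is due to Goldstein and Langholz (1992) and Borgan, Goldstein and Langholz (1995). It uses only the time-restricted data, that is, the failure times and the covariates of each sampled set at its own failure time. The competing methods of Robins, Rotnitzky and Zhao (1994), Samuelsen (1997) and Chen (2001) need more data.

Chen (2004) showed that more data are not needed for an improvement. By pooling the controls of nearby failure times, he obtained a smaller asymptotic variance whenever the regression parameter is not zero. He assumed that risk set averages are twice differentiable in time, and he left open whether his variance is the best possible. Goldstein and Zhang (2009) asked, conversely, when Thomas' estimator cannot be improved. They proved its efficiency in a highly stratified limit, but their calculation is at the null, where the two variances agree.

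Pooling gives up the exact matching in time that protects Thomas' estimator against bias. The natural question is therefore whether one can keep the protection and still gain accuracy when the risk set happens to change slowly. This paper answers it. We define information matrices
$$\Sigma_0\ge\Sigma_1\ge\cdots\ge\Sigma_{m+1},$$
where $\Sigma_0$ belongs to Cox's full cohort estimator, $\Sigma_1$ to Chen's and $\Sigma_{m+1}$ to Thomas'. Suppose inference must be valid for Hölder exponent $\alpha_0\ge0$, where $0$ stands for an arbitrarily weak modulus of continuity, and the actual exponent is $\alpha\ge\alpha_0$. Off the boundary cases, the optimal variance is $\Sigma_k^{-1}$, where $k$ is the smallest positive integer with
$$2\lfloor k/2\rfloor(\alpha-\alpha_0)+(k+1)\alpha_0>1/2,$$
capped at $m+1$. Parity enters because the data can give an upper bound for even moments of the local changes of the risk set, but for odd moments only through the even ones. In particular, under continuity alone the optimum at smooth laws is $\Sigma_2^{-1}$. Up to an arbitrarily small error, it is reached under the conditions for Thomas' estimator and nothing else. All bounds refer to models that leave the serial dependence of the covariates unrestricted.

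Several tools are borrowed.

- The matrices $\Sigma_k$ are of Bhattacharyya type. The corresponding scores are projected scores [Waterman and Lindsay (1996)], or higher-order orthogonal scores [Mackey, Syrgkanis and Zadik (2018), Bonhomme, Jochmans and Weidner (2024)].
- Using separate samples for the factors of a bias term follows Newey and Robins (2018).
- Estimating a quadratic quantity to check a bias appears in Robins and van der Vaart (2006) and Liu, Mukherjee and Robins (2020).
- The lower bound combines mixtures over small cells [Birgé and Massart (1995)], moment matching [Lepski, Nemirovski and Spokoiny (1999)] and information bounds over cones [van der Vaart (1989)].
- Lindsay (1983) studied the efficiency of conditional scores under unrestricted mixing.

Section 2 defines the matrices $\Sigma_k$. Section 3 gives the estimator and its inference, and Section 4 shows that it is optimal. Section 5 contains a numerical example and Section 6 some closing remarks. All proofs are in the Appendix.

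**2. The estimators of Thomas and Chen and the variances between them.** Let $T$ be the life time, $C\le\tau$ the censoring time, and $Z(\cdot)$ a $d$-dimensional covariate process that is left continuous with right limits. Given $Z$, the times $T$ and $C$ are independent and $T$ has hazard $\lambda_0(t)\exp\{\beta'Z(t)\}$. Put $Y=\min(T,C)$ and $\delta=I(T\le C)$. The cohort consists of $n$ independent subjects with law $P$.

Let $t_1<\cdots<t_D$ be the observed failure times. At $t_j$, $m$ controls are drawn without replacement from the other subjects at risk and are listed in random order. The covariates at $t_j$ form the set $\mathbf z_j=(z_{j0},\dots,z_{jm})$, with the case first. For a generic set $\mathbf z=(z_0,\dots,z_m)$ write
$$r(z)=e^{\beta'z},\qquad R=\sum_{i=0}^m r(z_i),\qquad \bar z=R^{-1}\sum_{i=0}^m z_ir(z_i).$$
An argument $\vartheta$ means that $\beta$ is replaced by $\vartheta$. Thomas' estimator $\hat\beta_T$ solves
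$$U_T(\vartheta)\equiv\sum_j\{z_{j0}-\bar z_j(\vartheta)\}=0.$$

Let $Q_t$ be the law of $Z(t)$ given $Y\ge t$. Write $Q\psi=\int\psi\,dQ$ and $b=Qr$. Let $E_Q$ denote expectation when $z_0,\dots,z_m$ are independent, $z_0$ has law $rQ/b$ and the others have law $Q$. For a symmetric function $\phi$ of the set,
$$E_Q\phi=Q^{m+1}(R\phi)/\{(m+1)b\}.\tag{2.1}$$
Observed failure times have subdensity $f(t)=\lambda_0(t)(Q_tr)\,\mathrm{pr}(Y\ge t)$.

Let $\mathcal T_k$ be the space of functions $\sum^*\phi(z_{i_1},\dots,z_{i_k})$ with $\phi\in L^2(Q^k)$, where $\sum^*$ runs over distinct indices in $\{0,\dots,m\}$. Thus $\mathcal T_0$ consists of the constants and $\mathcal T_{m+1}$ of all symmetric functions. Let $\Pi_k$ be the projection onto $\mathcal T_k$ under $E_Q$, and put $u_k=\bar z-\Pi_k\bar z$. Since $\bar z$ is the conditional mean of $z_0$ given the unordered set,
$$\Gamma_k(Q)\equiv E_Q(z_0-\Pi_kz_0)^{\otimes2}=E_Q(z_0-\bar z)^{\otimes2}+E_Qu_k^{\otimes2}.$$
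Define
$$\Sigma_k=\int_0^\tau\Gamma_k(Q_t)f(t)\,dt,\qquad k=0,\dots,m+1.$$
Then $\Sigma_0$ is Cox's information and $\Sigma_T\equiv\Sigma_{m+1}$ is Thomas'. The following conditions are assumed throughout, with $c$ a large fixed constant:

(i) $|Z(t)|\le c$ and $|\beta|\le c$;

(ii) $1/c\le\lambda_0(t)\le c$ on $[0,\tau]$;

(iii) $\mathrm{pr}(Y\ge\tau)\ge1/c$;

(iv) $\Sigma_T\ge I/c$.

A failure with fewer than $m$ available controls is dropped. By (iii) this happens with exponentially small probability.

PROPOSITION. *The matrix $\Sigma_1$ is the information $\Sigma$ in* (3.5) *of Chen* (2004)*, and $\Sigma_k\ge\Sigma_{k+1}$ for $0\le k\le m$. If $\beta=0$, then $\Sigma_1=\Sigma_T$. If $\beta\ne0$, then $\beta'\Sigma_k\beta>\beta'\Sigma_{k+1}\beta$ for every $0\le k\le m$.*

To measure smoothness, let $\Phi$ be a Hilbert space valued map with $\langle\Phi(z),\Phi(\tilde z)\rangle=e^{z'\tilde z}$. For a signed measure $\mu$ on the ball $|z|\le c$, put $\|\mu\|=\|\int\Phi\,d\mu\|$. This is the kernel distance of Gretton et al. (2012). It metrizes weak convergence of probability measures on the ball. Up to constants, it is bounded by total variation, and it bounds the $\mu$-integrals of $e^{\vartheta'z}$ and $ze^{\vartheta'z}$ for bounded $\vartheta$. For a modulus $\omega$, let $\mathcal P(\omega)$ be the class of laws satisfying (i)–(iv) and
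$$\|Q_s-Q_t\|\le\omega(|s-t|),\qquad s,t\in[0,\tau].$$
No smoothness is required of $\lambda_0$. Time-fixed covariates with a bounded censoring hazard give a Lipschitz $Q_t$.

Two moduli are fixed from now on. The *assumed* modulus $\omega_0$ is concave and increasing, with $\omega_0(0+)=0$ and $\log\omega_0(h)/\log h\to\alpha_0$ as $h\to0$. The *actual* modulus is $\omega(h)=Lh^\alpha\le\omega_0(h)$, with $0<\alpha\le1$. A modulus $\omega_0$ that decays logarithmically, or more slowly still, has $\alpha_0=0$. Set
$$q=2\lfloor k/2\rfloor,\qquad\rho_k=q\alpha+(k+1-q)\alpha_0.\tag{2.2}$$
The sequence $\rho_k$ is nondecreasing. Let $k^*$ be the smallest $k\in\{1,\dots,m\}$ with $\rho_k>1/2$, and let $k^*=m+1$ if there is none.

**3. A new estimator and its inference.** Fix $1\le k\le m$. The aim is to add an estimate of $u_k$ to each term of Thomas' score. Let $H_k$ be the Hoeffding projection, that is, the projection onto $\mathcal T_k$ in $L^2(Q^{m+1})$. With $R^*=(m+1)e^{c^2}$, define
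$$\phi_0=0,\qquad\phi_{J+1}=\phi_J+H_k(R\bar z-R\phi_J)/R^*,\qquad u^{(J)}=R^{-1}(1-H_k)(R\bar z-R\phi_J).\tag{3.1}$$
Lemma 1 in the Appendix shows that $u^{(J)}\to u_k$ geometrically. It also shows that $u^{(J)}=V(\mathbf z;\beta,Q,\dots,Q)$, where
$$V(\mathbf z;\beta,F_0,\dots,F_{k+1})=\frac1R\sum_a\gamma_a(\beta,F_0)\sum\nolimits^*\prod_{l=1}^{k+1}\{\psi_{a_l}(z_{i_l})-F_l\psi_{a_l}\}.\tag{3.2}$$
The sum over $a$ is finite. Each $\psi$ is $e^{s\beta'z}$ or a coordinate of $ze^{s\beta'z}$, with $s\in\{1,\dots,J+1\}$. Each $\gamma_a(\beta,F_0)$ is a polynomial in the integrals $F_0\psi$, obtained from the recursion (3.1). By (2.1), for arbitrary $Q$ and $F_l$,
$$E_QV=\frac{m!}{(m-k)!\,b}\sum_a\gamma_a(\beta,F_0)\prod_{l=1}^{k+1}(Q-F_l)\psi_{a_l}.\tag{3.3}$$

Let $K=\lceil\log n\rceil$ and $K'=(k+2)K$. Call the indices $j'\ge1$ with $0<j-j'\le K'$ the *window* of $j$. For $j>K'$, split the window into $k+2$ consecutive groups of size $K$, and let $F_{j0},\dots,F_{j,k+1}$ be the empirical laws of the controls in these groups. Put
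$$V_j(\vartheta)=V(\mathbf z_j;\vartheta,F_{j0},\dots,F_{j,k+1}),$$
and $V_j=0$ for $j\le K'$.

By (3.3), the bias of $\sum V_j$ is governed by the $(k+1)$th power of the local changes of $Q_t$. An even power $q\le m$ of these changes can be estimated, because the controls of one set are replicates from the same risk set. With $q$ as in (2.2) and $\Phi_{jj'i}=\Phi(z_{ji})-\Phi(z_{j'i})$, set
$$\hat M=\frac1{nK'}\sum_{0<j-j'\le K'}\ \prod_{i=1}^{q/2}\langle\Phi_{jj',2i-1},\Phi_{jj',2i}\rangle,\tag{3.4}$$
where an empty product is 1. Its error is of order $n^{-1/2}$. This is just too large to show that the $q$th power is negligible. It suffices for the higher powers, since continuity supplies a further small factor.

Put $h_n=(\log n)^2/n$, $\omega_n=\omega_0(h_n)$ and
$$\zeta_n=n^{-1/2}\omega_n^{-(k+1-q)}\max(\omega_n^{1/2},1/\log n).\tag{3.5}$$
Let $w(x)=\min\{1,\max(0,2-x)\}$ and $\hat w=w(\hat M/\zeta_n)$. The estimating function and the estimator are
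$$U(\vartheta)=U_T(\vartheta)+\hat w\sum_jV_j(\vartheta),\qquad\hat\beta=\hat\beta_T-\dot U(\hat\beta_T)^{-1}U(\hat\beta_T).$$
The variance estimator is $\hat\Omega=\hat B^{-1}\hat A(\hat B^{-1})'$, where
$$\hat B=-\dot U(\hat\beta_T)/n,\qquad\hat A=n^{-1}\sum_j\{z_{j0}-\bar z_j(\hat\beta_T)+\hat wV_j(\hat\beta_T)\}^{\otimes2}.$$
For $k=m+1$ take $\hat w=0$, which gives Thomas' estimator.

THEOREM 1. *Let $k=k^*$. There is a sequence $J=J_n\to\infty$, depending only on the two classes, with the following properties.*

(a) *Uniformly over $\mathcal P(\omega_0)$,*
$$\hat\Omega^{-1/2}n^{1/2}(\hat\beta-\beta)\to N(0,I),$$
*and $\hat\Omega=\Omega_n+o_P(1)$ for nonrandom matrices $\Omega_n=\Omega_n(P)\le\Sigma_T^{-1}$.*

(b) *Uniformly over $\mathcal P(\omega)$, $\hat\Omega=\Sigma_{k^*}^{-1}+o_P(1)$.*

REMARK. Preliminary tests usually destroy uniform validity. Part (a) shows that this one does not. The weight $\hat w$ is asymptotically nonrandom, and it vanishes before the bias of the correction can matter.

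The modulus $\omega_0$ can be dispensed with altogether, at the cost of an arbitrarily small error.

THEOREM 2. *Let $m\ge2$, $k=2$ and $\varepsilon>0$. There are constants $J$ and $C_0$, depending only on $\varepsilon,c,d,m$ and $\tau$, such that the estimator with $\zeta_n=C_0n^{-1/2}$ has the following properties under every law satisfying* (i)–(iv).

(a) *The bounded Lipschitz distance between the law of $\hat\Omega^{-1/2}n^{1/2}(\hat\beta-\beta)$ and $N(0,I)$ has upper limit at most $\varepsilon$. Moreover, $\mathrm{pr}(\hat\Omega\le\Sigma_T^{-1}+\varepsilon I)\to1$.*

(b) *If $Q_t$ is piecewise Hölder with exponent above $1/4$, then $\liminf\mathrm{pr}(|\hat\Omega-\Sigma_2^{-1}|\le\varepsilon)\ge1-\varepsilon$.*

**4. Optimality.** Write $[x]_s=\max\{-s,\min(s,x)\}$. An estimator $\tilde\beta_n$ is *centered* over a class $\mathcal P$ if, for every $y\in\mathbb R^d$,
$$\lim_{s\to\infty}\limsup_{n\to\infty}\sup_{P\in\mathcal P}\big|E_P[n^{1/2}y'(\tilde\beta_n-\beta)]_s\big|=0.$$
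This is a weak form of uniform asymptotic unbiasedness. By Theorem 1(a), $\hat\beta$ is centered over $\mathcal P(\omega_0)$.

For $P^*\in\mathcal P(\omega)$, let $\mathcal N_\varepsilon$ consist of the laws in $\mathcal P(\omega)$ whose $\beta$, $\lambda_0(t)$, $Q_t$ and $\mathrm{pr}(Y\ge t)$ are within $\varepsilon$ of those of $P^*$, uniformly in $t$.

THEOREM 3. *Suppose that $k^*=1$ or $\rho_{k^*-1}<1/2$. Let $P^*\in\mathcal P(\omega)$ satisfy* (i)–(iv) *with a constant smaller than $c$. If $\tilde\beta_n$ is centered over $\mathcal P(\omega_0)$, then for all $\varepsilon>0$ and $y\in\mathbb R^d$,*
$$\lim_{s\to\infty}\liminf_{n\to\infty}\sup_{P\in\mathcal N_\varepsilon}E_P[n^{1/2}y'(\tilde\beta_n-\beta)]_s^2\ \ge\ y'\Sigma_{k^*}(P^*)^{-1}y.$$
*This holds even if $\tilde\beta_n$ also uses the identities of the sampled subjects and $(Y_i,\delta_i)$ for the whole cohort.*

Since $\Sigma_k$ is continuous by Lemma 1, $\hat\beta$ attains this bound as $\varepsilon\to0$. Theorems 1 and 3 have the following consequences.

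1. *Chen's question.* If $\alpha_0>1/4$, then $k^*=1$. Chen's variance is optimal, and it can be attained with far less than two derivatives.
2. *No adaptation to Chen's variance.* If $\alpha_0<1/4<\alpha$, then $k^*=2$. Even at Lipschitz laws, an estimator that stays centered over the rough class cannot guarantee more information than $\Sigma_2$. For $m=1$ this is Thomas' information. For $m\ge2$ and $\beta\ne0$ it differs from both Thomas' and Chen's.
3. *Only even orders can be learned.* If $\alpha_0=0$ and $1/(4\alpha)$ is not an integer, then $k^*=\min\{2\lceil1/(4\alpha)\rceil,\,m+1\}$. With known smoothness $\alpha_0=\alpha<1/2$ and $1/(2\alpha)$ not an integer, $k^*=\min\{\lfloor1/(2\alpha)\rfloor,\,m+1\}$.
4. *Adaptation can be free.* For $1/6<\alpha<1/4$, the optimum under known smoothness is $\Sigma_2^{-1}$. It remains attainable under any weaker assumption with $\alpha_0>1/2-2\alpha$.

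**5. A numerical example.** Let the covariate be binary, with $Q(Z=1)=p$ and relative risk $e^\beta=10$. Then $\mathcal T_k$ consists of the polynomials of degree at most $k$ in the number of exposed members of the set. Hence $\Gamma_k$ comes from a finite weighted least squares fit. Table 1 gives the exact efficiencies, rounded.

TABLE 1. *Efficiency $\Gamma_k/\Gamma_0$ relative to the full cohort*

| $p$ | $m$ | Chen ($k=1$) | Continuity only ($k=2$) | Thomas ($k=m+1$) |
|---|---|---|---|---|
| 0.5 | 1 | 0.752 | 0.500 | 0.500 |
| 0.5 | 2 | 0.858 | 0.770 | 0.720 |
| 0.5 | 4 | 0.924 | 0.899 | 0.880 |
| 0.1 | 1 | 0.265 | 0.173 | 0.173 |
| 0.1 | 2 | 0.419 | 0.309 | 0.303 |
| 0.1 | 4 | 0.591 | 0.495 | 0.483 |

With a common exposure and two or four controls, about 40% of Chen's gain over Thomas' estimator needs only continuity to be assumed. With the rarer exposure, the share is about 10% or less. By Theorem 3, the rest cannot be obtained without assuming smoothness.

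**6. Closing remarks.** The accuracy available under risk set sampling depends both on how smoothly the risk set changes and on how much of that smoothness is assumed. Formula (2.2) gives the dependence exactly, except on the boundary lines $\rho_{k^*-1}=1/2$, which are not settled here.

The lower bound allows any serial dependence of the covariates. Its least favorable cohorts have rapidly changing covariates, a situation also discussed by Goldstein and Zhang (2009). If covariates are known to persist, a subject who appears in several sets carries further information, and no efficiency claim is made for that case. The estimator is designed to attain the bound. The choice of $J$, $K$ and $\zeta_n$ in moderate samples has not been studied.

## APPENDIX

**Proofs of the Theorems and the Proposition.** Below, $C$ denotes a constant that does not depend on $n$ or on the law. Uniform convergence over a class is proved by allowing the law to vary with $n$.

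LEMMA 1. *Let $1\le k\le m+1$ and $\varrho=1-e^{-2c^2}$. Uniformly in $\beta$ and $Q$,*
$$E_Q|\phi_J-\Pi_k\bar z|^2+E_Q|u^{(J)}-u_k|^2\le C\varrho^{2J}.$$
*The function $\phi_J$ is a combination of sums $\sum^*\prod_l\psi_{a_l}(z_{i_l})$ with at most $k$ factors, with coefficients polynomial in the $Q\psi$. For $k\le m$, $u^{(J)}$ has the form* (3.2). *The matrix $\Gamma_k$ is continuous in $(\beta,Q)$.*

PROOF. By (2.1), $\phi=\Pi_k\bar z$ is the element of $\mathcal T_k$ with $H_k(R\bar z-R\phi)=0$. Hence
$$\phi-\phi_{J+1}=H_k\{(1-R/R^*)(\phi-\phi_J)\},\qquad R(u^{(J)}-u_k)=(1-H_k)\{R(\phi-\phi_J)\}.$$
Since $0\le1-R/R^*\le\varrho$, both errors are $O(\varrho^J)$ in $L^2(Q^{m+1})$, and so under $E_Q$.

Multiplying a sum with at most $k$ factors by $R$ gives sums with at most $k+1$ factors. The operator $1-H_k$ annihilates sums with at most $k$ factors, and it centers every factor of a sum with $k+1$ factors. Also, $R\bar z$ is a sum with one factor. The stated forms follow by induction. Finally, $\Gamma_k$ is the uniform limit of the continuous functions $E_Q(z_0-\phi_J)^{\otimes2}$. $\square$

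Let $\mathcal F$ be the $\sigma$-algebra of the full cohort. Let $\mathcal G_j$ be generated by the covariate paths, by $t_j$ and by all events before $t_j$. Let $\hat Q_j$ be the empirical covariate law of the risk set at $t_j$. We work on the event that at least $n/(2c)$ subjects are at risk at $\tau$, whose complement has exponentially small probability. Two facts are used.

(F1) Given $\mathcal G_j$, the case is selected from the risk set with probability proportional to $r$. So the conditional law of $\mathbf z_j$ is within $O(1/n)$, in total variation, of the law defining $E_{\hat Q_j}$. Moreover, $z_{j0}-\bar z_j$ has mean zero given $\mathcal G_j$ and the unordered set.

(F2) Given $\mathcal F$, the control samples are independent. The $j$th is within $O(1/n)$, in total variation, of $m$ independent draws from $\hat Q_j$.

Put $\epsilon_j=\|\hat Q_j-Q_{t_j}\|$. At a fixed time with $n_t$ subjects at risk, the corresponding squared distance has conditional mean at most $C/n_t$. It is predictable in $t$, and the failure intensity is at most $Cn_t$. Therefore
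$$E\sum_j\epsilon_j^2\le C.\tag{A.1}$$
Define
$$d_{jj'}=\|Q_{t_j}-Q_{t_{j'}}\|,\qquad M_n=\frac1{nK'}\sum_{0<j-j'\le K'}d_{jj'}^q,\qquad\mu_j=E\{V_j(\beta)\mid\mathcal G_j\}.$$
Continuity is used only through the following condition, for some sequence $\omega_n\to0$.

(S) For all but $o_P(n^{1/2})$ indices $j$, $d_{jj'}\le\omega_n$ throughout the window of $j$.

LEMMA 2. *Fix $J$ and assume* (S).

1. *Let $G(\mathbf z,\vartheta,F_0,\dots,F_{k+1})$ be continuous. Let $G_j(\vartheta)$ be its value at the $j$th set, and put $\bar G(t)=E_{Q_t}G(\cdot,\beta,Q_t,\dots,Q_t)$. If $\vartheta_n-\beta=o_P(1)$, then*
$$\frac1n\sum_j|E\{G_j(\beta)\mid\mathcal G_j\}-\bar G(t_j)|=o_P(1),\qquad\frac1n\sum_jG_j(\vartheta_n)=\int_0^\tau\bar Gf\,dt+o_P(1).$$
2. $|\sum_j\mu_j|\le Cn\omega_n^{k+1-q}M_n+o_P(n^{1/2})$.
3. $E|\hat M-M_n|+E|M_n-EM_n|\le Cn^{-1/2}$.

PROOF. The first $K'$ indices are negligible and are ignored.

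1\. By (F2), the conditional variance of $F_{jl}$ is $O(1/K)$. With (S) and (A.1), this gives
$$\frac1n\sum_j\sum_lE(\|F_{jl}-Q_{t_j}\|^2\mid\mathcal F)=o_P(1).\tag{A.2}$$
The map $(\beta,Q,F_0,\dots,F_{k+1})\mapsto E_QG$ is continuous on a compact metric space, so it is bounded and uniformly continuous. The first claim follows from (F1), (A.1) and (A.2).

For the second, replace $\vartheta_n$ by $\beta$ using uniform continuity. The variables $G_j(\beta)-E\{G_j(\beta)\mid\mathcal G_j\}$ are bounded martingale differences, so their sum is $O_P(n^{1/2})$. Finally, $\sum_j\bar G(t_j)=\sum_i\delta_i\bar G(Y_i)$ is a sum of bounded i.i.d. terms.

2\. By (F1) and (3.3), $\mu_j=\tilde\mu_j+O(1/n)$, where $\tilde\mu_j$ is the right side of (3.3) at $Q=\hat Q_j$ and $F_l=F_{jl}$. Given $\mathcal F$, the $F_{jl}$ are independent, so the conditional mean of each product factorizes. By (F2) and the inequalities of Hölder and Jensen,
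$$|E(\tilde\mu_j\mid\mathcal F)|\le\frac C{K'}\sum_{j'}\|\hat Q_j-\hat Q_{j'}\|^{k+1}+\frac Cn\le\frac C{K'}\sum_{j'}(d_{jj'}^{k+1}+\epsilon_j^2+\epsilon_{j'}^2)+\frac Cn.$$
Here $j'$ runs over the window of $j$, and $k+1\ge2$ was used. By (S) and (A.1), the sum over $j$ is at most $Cn\omega_n^{k+1-q}M_n+o_P(n^{1/2})$.

Now redraw the controls of one set. This affects at most $K'$ of the $\tilde\mu_j$. In each it changes either $\gamma_a$ or one factor, by $O(1/K)$, and leaves at least one other factor unchanged. So $\tilde\mu_j$ changes by at most $CK^{-1}\sum_l\|\hat Q_j-F_{jl}\|$. The inequalities of Efron and Stein (1981) and Cauchy–Schwarz, with (A.1) and (A.2), give
$$\mathrm{var}\Big(\sum_j\tilde\mu_j\Bigm|\mathcal F\Big)\le C\sum_j\sum_lE(\|\hat Q_j-F_{jl}\|^2\mid\mathcal F)=o_P(n).$$

3\. By (F2), the product in (3.4) has conditional mean $\|\hat Q_j-\hat Q_{j'}\|^q+O(1/n)$. This is within $C(\epsilon_j+\epsilon_{j'}+1/n)$ of $d_{jj'}^q$. By (A.1), $E|E(\hat M\mid\mathcal F)-M_n|\le Cn^{-1/2}$. Redrawing one control sample changes $\hat M$ by $O(1/n)$, so $\mathrm{var}(\hat M\mid\mathcal F)\le C/n$.

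The variable $M_n$ is a function of the i.i.d. pairs $(Y_i,\delta_i)$. Inserting or deleting one failure time changes only $O(K')$ of the pairs in its sum. The Efron–Stein inequality gives $\mathrm{var}(M_n)\le C/n$. $\square$

PROOF OF THEOREM 1. Let $k\le m$; for $k=m+1$, omit the terms containing $V_j$. The integer $J$ is fixed until Step 4.

*Step* 1 [The weight]. The subdensity $f$ is bounded below. By a binomial tail bound, with probability tending to one every window spans a time interval of length at most $h_n$. So (S) holds over $\mathcal P(\omega_0)$ with $\omega_n=\omega_0(h_n)$. By (3.5),
$$n^{1/2}\zeta_n\to\infty,\qquad n^{1/2}\zeta_n\omega_n^{k+1-q}\to0.$$
Put $w_n=w(EM_n/\zeta_n)$. Lemma 2(3) gives $\hat w-w_n=o_P(1)$. Since $\hat w=0$ when $\hat M\ge2\zeta_n$,
$$\hat wM_n\le2\zeta_n+|\hat M-M_n|=O_P(\zeta_n).$$
Lemma 2(2) now gives
$$\hat w\sum_j\mu_j=o_P(n^{1/2}).\tag{A.3}$$
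Over $\mathcal P(\omega)$, with probability tending to one, $M_n\le(Lh_n^\alpha)^q=n^{-q\alpha+o(1)}$. Also $\zeta_n=n^{-1/2+(k+1-q)\alpha_0+o(1)}$. As $\rho_k>1/2$, we get $\hat M/\zeta_n=o_P(1)$. Hence $\mathrm{pr}(\hat w=1)\to1$ uniformly over $\mathcal P(\omega)$.

*Step* 2 [Normality of the scores]. Put
$$W_1=n^{-1/2}U_T(\beta),\qquad W_2=n^{-1/2}\sum_j\{V_j(\beta)-\mu_j\}.$$
Both are sums of bounded martingale differences. They are orthogonal by (F1), because $V_j$ is symmetric in the members of its set. By (3.3), $E_Qu^{(J)}=0$. So Lemma 2(1) shows that their predictable variations are, up to $o_P(1)$,
$$\Sigma_T\qquad\text{and}\qquad S_J=\int E_{Q_t}(u^{(J)})^{\otimes2}f\,dt.$$
By the martingale central limit theorem, $(W_1,W_2)$ is asymptotically normal with these diagonal blocks.

*Step* 3 [The one-step estimator]. By Lemma 2(1), $-\dot U_T(\vartheta_n)/n=\Sigma_T+o_P(1)$. Since $U_T$ is the gradient of a concave function, (iv) and Step 2 give $\hat\beta_T-\beta=O_P(n^{-1/2})$.

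The identity $E_Qu^{(J)}=0$ holds for every $\beta$. Differentiating it in $\beta$ gives
$$-E_Q\dot u^{(J)}=E_Q(u^{(J)}z_0')=E_Q(u^{(J)}\bar z').$$
Define
$$\tilde S_J=\int E_{Q_t}(u^{(J)}\bar z')f\,dt,\qquad B_J(w)=\Sigma_T+w\tilde S_J,\qquad A_J(w)=\Sigma_T+w^2S_J.$$
By Lemma 1, both $S_J$ and $\tilde S_J$ tend uniformly to $S=\Sigma_k-\Sigma_T\ge0$. So for large $J$, $B_J(w)$ has a bounded inverse for $w\in[0,1]$. A Taylor expansion, Lemma 2(1) and (A.3) yield
$$n^{1/2}(\hat\beta-\beta)=B_J(\hat w)^{-1}(W_1+\hat wW_2)+o_P(1),\qquad\hat\Omega=\Omega_J(\hat w)+o_P(1),\tag{A.4}$$
where $\Omega_J=B_J^{-1}A_J(B_J^{-1})'$. Replacing $\hat w$ by $w_n$ shows that the studentized estimator tends to $N(0,I)$.

*Step* 4 [Letting $J$ grow]. As $J\to\infty$, $\Omega_J(w)$ tends uniformly to
$$\Omega(w)=(\Sigma_T+wS)^{-1}(\Sigma_T+w^2S)(\Sigma_T+wS)^{-1}\le(\Sigma_T+wS)^{-1}\le\Sigma_T^{-1},$$
and $\Omega(1)=\Sigma_k^{-1}$. For each large $J$, the convergences in Steps 1–3 are uniform over the classes. By a diagonal argument they persist for some $J_n\to\infty$. Take $\Omega_n=\Omega(w_n)$. $\square$

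PROOF OF THEOREM 2. By dominated convergence, $Q_t$ is left continuous with right limits. So for each $\eta>0$, finitely many points divide $[0,\tau]$ into open intervals on which $Q_t$ oscillates by at most $\eta$. Each such point is straddled by at most $K'$ windows. Letting $\eta\to0$ slowly gives (S), with a sequence $\omega_n\to0$ that depends on the law.

As in Step 1 above, $\hat wM_n=O_P(n^{-1/2})$. Since $k+1-q=1$, Lemma 2(2) gives (A.3), and (A.4) follows. Choose $J$ so large that $|\Omega_J(w)-\Omega(w)|\le\varepsilon/2$ for all $w\in[0,1]$. This proves the claim about $\hat\Omega$ in (a).

By Lemma 2(3), $E|\hat w-w_n|\le C/C_0$. The leading terms in (A.4) are Lipschitz in $\hat w$, and $W_1,W_2$ have bounded second moments. So replacing $\hat w$ by $w_n$ changes the bounded Lipschitz distance by an amount that tends to zero as $C_0\to\infty$, uniformly in the law. This proves (a).

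In case (b), $M_n=O_P(h_n^{2\alpha}+K'/n)=o_P(n^{-1/2})$, where $\alpha>1/4$ is the exponent. Hence $\limsup\mathrm{pr}(\hat w<1)\le C/C_0$. $\square$

PROOF OF THEOREM 3. Write $k=k^*$. All laws constructed below give $(Y,\delta)$ the same distribution as $P^*$. To achieve this, let $\bar\lambda(t)$ be the cause-specific failure hazard under $P^*$. For any pair $(\beta,Q_\cdot)$, take $\lambda_0(t)=\bar\lambda(t)/Q_tr$. Take $C$ independent of $(T,Z)$, with the marginal censoring hazard of $P^*$.

*Step* 1 [Smoothing the center]. Extend $Q_t^*$ to the line by reflection at $0$ and $\tau$. Convolve it in $t$ with a smooth density supported on $[-\eta,\eta]$. Then mix the result, with weight $\eta$, with $\tau^{-1}\int_0^\tau Q_s^*\,ds$. The resulting $Q_t$ has modulus $(1-\eta)\omega$ and satisfies
$$dQ_t/dt=\xi_tQ_t\quad\text{for a bounded function }\xi_t(z).\tag{A.5}$$
It tends to $Q_t^*$ uniformly as $\eta\to0$. Since $\Gamma_k$ is continuous, it suffices to prove the bound with $\Sigma_k$ computed from $Q_t$, for each small $\eta$.

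*Step* 2 [Independent sets are limits of cohorts]. Fix $n$ and any $(\beta,Q_\cdot)$ satisfying (A.5). Let $Z(0)\sim Q_0$. At the points of a Poisson process of large rate $\kappa$, redraw $Z$ from the probability measure
$$\pi_t=[1+\kappa^{-1}\{\xi_t+\lambda_0(t)(r-Q_tr)\}]Q_t.$$
The measure $\nu_t=\mathrm{pr}\{T\ge t,Z(t)\in\cdot\}$ is the unique solution of
$$\dot\nu_t=-(\lambda_0r+\kappa)\nu_t+\kappa(\nu_t1)\pi_t,\qquad\nu_0=Q_0.$$
Substitution shows that $\nu_t=\bar F(t)Q_t$, where $\bar F(t)=\exp(-\int_0^t\bar\lambda)$. So this cohort has exactly the prescribed $Q_t$.

Let $p(s,z;t,\cdot)$ be the transition kernel of $Z$ killed at failure. Couple two starting values by using the same redraws. The outcomes differ only if there is no redraw in $(s,t)$ or a failure precedes the first redraw. This has probability at most $e^{-\kappa(t-s)}+C/\kappa$. Averaging one starting value over $Q_s$ shows that, as $\kappa\to\infty$,
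$$p(s,z;t,\cdot)\to\{\bar F(t)/\bar F(s)\}Q_t$$
in total variation, uniformly in $z$.

Now condition on all $(Y_i,\delta_i)$ and on the identities of the controls, whose law is free of $\kappa$, $\beta$ and $Q_\cdot$. Each subject is observed at finitely many distinct times. The conditional law of these values is a normalized product of such kernels, weighted by $r$ at a failure. By dominated convergence, the law of the data tends in total variation to that of the following *ideal experiment*: given the times and identities, the sets $\mathbf z_j$ are independent, with the laws defining $E_{Q_{t_j}}$.

Expectations of bounded functions in the ideal experiment are thus limits of expectations under cohort laws with the same $\beta$, $\lambda_0$, $Q_t$ and law of $(Y,\delta)$. It suffices to work in the ideal experiment.

*Step* 3 [Directions of perturbation]. Fix $J$ and let $u=\Sigma_k^{-1}y$. Let $\psi$ be the vector of the functions appearing in $\phi_J$, and put
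$$\tilde\psi_t=\psi-Q_t\psi,\qquad Q_t^x=(1+x'\tilde\psi_t)Q_t.$$
The likelihood ratio of one set under $Q_t^x$ against $Q_t$ is
$$\ell_t(x)=\frac{\prod_{i=0}^m\{1+x'\tilde\psi_t(z_i)\}}{1+x'Q_t(r\tilde\psi_t)/Q_tr}.$$
For a smooth function $G$, let $G_p[x]$ be the coefficient of $s^p$ in the expansion of $G(sx)$. The $p$th elementary symmetric polynomial in the variables $x'\tilde\psi_t(z_i)$ equals
$$\ell_{t,p}[x]+\{x'Q_t(r\tilde\psi_t)/Q_tr\}\,\ell_{t,p-1}[x].$$
Also $\ell_{t,0}=1$, and $\ell_{t,p}[x]$ has mean zero for $p\ge1$. By Lemma 1 and polarization, there is therefore a finite representation
$$u'(\phi_J-E_{Q_t}\phi_J)=\sum_\nu\pm\chi_\nu(t)\,\ell_{t,p_\nu}[x_\nu],\qquad1\le p_\nu\le k.\tag{A.6}$$
The vectors $x_\nu$ are fixed and the $\chi_\nu$ are Lipschitz. By splitting terms we may take $\chi_\nu\ge0$.

*Step* 4 [The priors]. Divide $[0,\tau]$ into equal cells of length $v\asymp n^{-1-\eta'}$. Choose $\eta'>0$ so that $(1+\eta')\rho_{k-1}<1/2$ if $k\ge2$. For a small constant $c_1$, put
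$$a=c_1\omega(v)\le A=c_1\omega_0(v).$$
Let $\pi$ be the uniform law on the cube $[-a,a]^{\dim\psi}$.

The Gram matrix of the monomials of degree at most $k$ on the unit cube is nonsingular. So for each $x$ and $0\le i\le k$ there is a polynomial $P_{i,x}$, not depending on $n$, such that
$$\int G(X)P_{i,x}(X/a)\,\pi(dX)=a^iG_i[x]$$
for all polynomials $G$ of degree at most $k$. For smooth $G$ the identity holds with an error $O(a^{k+1})$.

Fix $x$ and $2\le p\le k$.

- If $p$ is odd, let $\Lambda$ be the point mass at $Ax$, and let $\mathcal I=\{0,1,\dots,p-1\}$.
- If $p$ is even, let $\Lambda$ put mass $1/2$ at each of $\pm Ax$, and let $\mathcal I=\{0,2,\dots,p-2\}$.

Define the signed measure
$$\Delta_{p,x}=A^{-p}\Big\{\Lambda-\sum_{i\in\mathcal I}(A/a)^iP_{i,x}(\cdot/a)\,\pi\Big\}.$$
Its total mass is zero. By Taylor's formula and $a\le A$,
$$\int G\,d\Delta_{p,x}=G_p[x]+O(A\|G\|_{C^{k+1}}),\tag{A.7}$$
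with the norm taken over a fixed neighborhood of zero. With $i^*=\max\mathcal I=2\lfloor(p-1)/2\rfloor$, the negative part of $\Delta_{p,x}$ has $\pi$-density at most
$$CA^{i^*-p}a^{-i^*}=n^{(1+\eta')\rho_{p-1}+o(1)}=o(n^{1/2}).\tag{A.8}$$

Let $\theta=(\theta_0,(\theta_\nu))$, with $\theta_0\in\mathbb R^d$ and $\theta_\nu\ge0$. For the cell with left end $s$, draw $X_s$ from
$$\pi_{s,\theta}=\pi+n^{-1/2}\sum_{p_\nu\ge2}\theta_\nu\chi_\nu(s)\Delta_{p_\nu,x_\nu},$$
independently across cells. By (A.8), this is a probability measure for large $n$.

Let $B:[0,1]\to[0,1]$ be Lipschitz, zero at the endpoints, and equal to 1 outside a set of measure $\eta''$. For $t$ in the cell, write $B_t=B\{(t-s)/v\}$ and
$$x(t)=B_tX_s+n^{-1/2}\sum_{p_\nu=1}\theta_\nu\chi_\nu(t)x_\nu.$$
Let $\mathbf P_{n,\theta}$ be the resulting mixture of the ideal experiments with parameters $\beta+n^{-1/2}\theta_0$ and $Q_t^{x(t)}$.

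For each $n$ these parameters satisfy (A.5), and they converge uniformly to the center as $n\to\infty$. Over a time lag $h$, the first term of $x(t)$ changes by at most $CA\min(1,h/v)$. By concavity this is at most $Cc_1\omega_0(h)$. The remaining changes add $o(1)h$ to the modulus. For small $c_1$, the slack $\eta$ of Step 1 therefore keeps every component within $\mathcal P(\omega_0)$. When $\theta=0$, $A$ can be replaced by $a$, so every component lies in $\mathcal N_\varepsilon$.

*Step* 5 [Local asymptotic normality]. Given the failure times, the cells are independent. Let $1+L_s$ be the likelihood ratio of $\mathbf P_{n,\theta}$ against $\mathbf P_{n,0}$ for a cell containing $N_s$ sets.

The likelihood of this cell, relative to the center, is a product of $N_s$ smooth positive factors. It is bounded below by $C^{-N_s}$, and its derivatives up to order $k+1$ are bounded by $C^{N_s}$. Thus (A.7) gives $|L_s|\le C^{N_s}n^{-1/2}$. Since $N_s$ is binomial with mean $O(nv)$,
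$$E\sum_sL_s^2I(N_s\ge2)=O(nv)\to0.$$
If $N_s=0$, then $L_s=0$. If $N_s=1$, with failure time $t$, then (A.7) and $A\to0$ give, uniformly,
$$L_s=n^{-1/2}\{\theta'\sigma(t,\mathbf z)+o(1)\}.$$
The components of $\sigma$ are
$$\sigma_0=z_0-E_{Q_t}z_0,\qquad\sigma_\nu=\chi_\nu(t)B_t^{p_\nu}\ell_{t,p_\nu}[x_\nu],$$
with the factor $B_t$ omitted when $p_\nu=1$.

Under $\mathbf P_{n,0}$, given the times, the $L_s$ are independent with mean zero. The law of a set that is alone in its cell tends uniformly to its law at the center. Along any subsequence on which the bounded matrices $\int E_{Q_t}\sigma^{\otimes2}f\,dt$ converge to a limit $\mathcal J$, the central limit theorem and the expansion of $\log(1+L_s)$ give
$$\log\frac{d\mathbf P_{n,\theta}}{d\mathbf P_{n,0}}=\theta'W_n-\tfrac12\theta'\mathcal J\theta+o_P(1),\qquad W_n\to W\sim N(0,\mathcal J).$$
Here $W_n$ is $n^{-1/2}$ times the sum of the conditionally centered $\sigma$ over cells with one set.

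*Step* 6 [The information inequality]. Let $\mathcal R$ be the left side in the Theorem, and assume it is finite. Put $X_n=n^{1/2}y'(\tilde\beta_n-\beta)$, where $\beta$ is the central value. By a diagonal choice there is a subsequence along which Step 5 applies and, under $\mathbf P_{n,0}$,
$$(X_n,W_n)\to(X,W),\qquad EX^2\le\mathcal R.$$
Centering is uniform over $\mathcal P(\omega_0)$, so by Step 2 it holds under each mixture $\mathbf P_{n,\theta}$. Le Cam's third lemma [van der Vaart (1998), Theorem 6.6] and dominated convergence in the truncation level give
$$E\{X\exp(\theta'W-\theta'\mathcal J\theta/2)\}=y'\theta_0.$$
Take one-sided derivatives at $\theta=0$. Then $E(XW_0)=y$ and $E(XW_\nu)=0$ for every $\nu$.

Put $W^*=u'W_0-\sum_\nu\pm W_\nu$, with the signs of (A.6). Then $E(XW^*)=y'u$. Where $B_t=1$, the corresponding score is the centered version of $u'(z_0-\phi_J)$. Elsewhere it is bounded by a constant depending on $J$. By Lemma 1,
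$$E(W^*)^2\le u'\Sigma_ku+C\varrho^{2J}+C_J\eta''.$$
The Cauchy–Schwarz inequality gives $\mathcal R\ge(y'u)^2/E(W^*)^2$. Let $\eta''\to0$ and then $J\to\infty$. Since $u=\Sigma_k^{-1}y$, we obtain $\mathcal R\ge y'\Sigma_k^{-1}y$. $\square$

PROOF OF THE PROPOSITION. The ordering holds because $\mathcal T_k\subset\mathcal T_{k+1}$. If $\beta=0$, then $\bar z\in\mathcal T_1$, so $u_1=0$.

Chen's weight and centering are $\tilde w=mb/(r+mb)$ and $g=Q(\tilde wrz)/Q(\tilde wr)$. Since $\tilde wr/(mb)=1-\tilde w$,
$$s\equiv\tilde w(z_0)(z_0-g)-\frac1{mb}\sum_{i=1}^m\tilde w(z_i)r(z_i)(z_i-g)=z_0-g-\sum_{i=0}^m\{1-\tilde w(z_i)\}(z_i-g).$$
The last expression shows that $z_0-s\in\mathcal T_1$. Each term in the first expression has mean zero. Hence, for any $\phi$,
$$E_Q\Big\{s\sum_i\phi(z_i)\Big\}=\Big(\frac1b-\frac m{mb}\Big)Q\{\tilde wr(z-g)\phi\}=0.$$
So $s=z_0-\Pi_1z_0$, and
$$\Gamma_1=E_Q(sz_0')=Q\{\tilde wr(z-g)^{\otimes2}\}/b.$$
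Integrating against $f$ gives Chen's $\Sigma$.

Now let $\beta\ne0$. By (iv), $\beta'z$ is nondegenerate under $Q_t$ for a set of times of positive measure. Fix such a $Q$, and suppose $\beta'\Gamma_k\beta=\beta'\Gamma_{k+1}\beta$ for some $k\le m$. Then $\beta'u_k=\beta'u_{k+1}$. By (2.1), $R\beta'u_k$ is orthogonal to $\mathcal T_{k+1}$ in $L^2(Q^{m+1})$. But $Ru_k=R\bar z-R\,\Pi_k\bar z$ belongs to $\mathcal T_{k+1}$. Hence $\beta'u_k=0$ and $\beta'\bar z\in\mathcal T_m$.

The mixed difference of $\beta'\bar z$ in all $m+1$ arguments then vanishes almost everywhere, and by continuity on the whole support. Take two support points with relative risks $r_1\ne r_2$. If $i$ members of the set are at the first point and the rest are at the second, then
$$\beta'\bar z=\frac{ir_1\log r_1+(m+1-i)r_2\log r_2}{ir_1+(m+1-i)r_2}=a_1+\frac{a_2}{ir_1+(m+1-i)r_2}$$
for constants $a_1,a_2$. Here $a_2\ne0$, since the values at $i=0$ and $i=m+1$ differ. The $(m+1)$th difference of this function of $i$ is not zero, which is a contradiction. $\square$
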